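\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ave}[1]{\langle #1 \rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Optimal convergence to the Landauer current with mesoscopic Fermi reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a mesoscopic Fermi reservoir, made of $K$ independent levels with Lindblad damping, can reproduce the Landauer current of a wide-band reservoir in a given energy window. At low temperature the smallest possible error, in the worst case over non-interacting conductors of any size, is asymptotic to $\ln K/K$ times an explicit constant. It is reached with levels that accumulate quadratically at the Fermi energy. If all levels have the same damping rate, the optimal error at zero temperature is instead $(\ln K)^2/K$ times another explicit constant.
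\end{abstract}

\maketitle

\section{Introduction}

In Landauer's picture of coherent transport a reservoir has two tasks. It emits electrons with a Fermi distribution, and it absorbs incoming electrons without reflecting them~\cite{book,AJPP}. A master equation can imitate such a reservoir with a finite set of levels, each relaxed to a prescribed occupation by Lindblad operators~\cite{Kosov,ABMP1}. The two tasks then compete. Narrow levels leave a ripple in the density of states, which reflects electrons, while broad levels carry electrons across the Fermi energy.

Ajisaka, Barra, Mej\'ia-Monasterio and Prosen~\cite{ABMP2} found numerically that the current driven by these meso-reservoirs agrees with the wide-band Landauer formula. Exact expressions for the current, and the continuum limit, were obtained later~\cite{Gruss,Schwarz,Zwolak20}. The error due to broadening was estimated for damping rates below the temperature~\cite{EGZ}, and the model has become a tool for interacting systems~\cite{Brenes}. The choice of levels and rates has been studied mostly through numerical comparisons and scaling arguments for particular conductors~\cite{EWRZ,WERZ}. It is also known that evenly spaced levels need not give a convergent spectral density~\cite{Alford}.

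Rigorous mode counts are available for related problems. For bosonic baths over a finite time, polynomially many independent damped modes suffice~\cite{Trivedi}. Polylogarithmic counts are possible if one leaves the model, by allowing complex weights~\cite{Thoenniss} or, under a feasibility condition, couplings between the modes~\cite{Huang}. The latter work identifies the Lorentzian tails as the weakness of independent modes. This weakness depends on the target, since for a $1/|\omega|$ spectrum on a finite band independent modes are optimal and converge exponentially~\cite{Xiang}. To our knowledge, for a Fermi reservoir neither the optimal rate nor a lower bound covering all choices of the parameters has been established.

In this paper we obtain the optimal rate together with its constant. In Sec.~\ref{model} we define the model, leaving all its parameters free. In Sec.~\ref{current} we recall the expression for the current, and in Sec.~\ref{landauer} we state the results. In Sec.~\ref{reflection} we relate the error to the reflection at the contact. The lower bound is proved in Sec.~\ref{lower}, and a meso-reservoir that attains it is built in Sec.~\ref{upper}. Sections~\ref{constant} and~\ref{two} treat constant damping and a conductor between two meso-reservoirs. We conclude in Sec.~\ref{conclusions}.

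\section{Description of the model}
\label{model}

The conductor consists of spinless fermions $c_1,\dots,c_N$ with an arbitrary Hermitian one-particle Hamiltonian $h_S$. The meso-reservoir $\alpha\in\{L,R\}$ is attached to it through a vector $u_\alpha\in\mathbb C^N$:
\begin{equation}
H=\sum_{i,j}(h_S)_{ij}c_i^\dag c_j+\sum_{\alpha}\sum_{k\in\alpha}\Big[\varepsilon_k a_k^\dag a_k+\sqrt{w_k}\sum_i\big((u_\alpha)_i\,c_i^\dag a_k+{\rm h.c.}\big)\Big].
\end{equation}
In units with $e=\hbar=1$, the density matrix obeys
\begin{equation}
\dot\rho=-i[H,\rho]+\sum_{k}\sum_{n=1,2}\big(2L_{kn}\rho L_{kn}^\dag-\{L_{kn}^\dag L_{kn},\rho\}\big),
\qquad L_{k1}=\sqrt{\gamma_k(1-f_k)}\,a_k,\quad L_{k2}=\sqrt{\gamma_kf_k}\,a_k^\dag .
\label{lindblad}
\end{equation}
A meso-reservoir is thus a list of energies $\varepsilon_k\in\mathbb R$, weights $w_k>0$, rates $\gamma_k>0$ and occupations $f_k\in[0,1]$. In Ref.~\cite{ABMP2} the energies are evenly spaced, $w_k$ and $\gamma_k$ are constant, and $f_k$ is the Fermi function at $\varepsilon_k$.

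To each meso-reservoir we associate the functions
\begin{equation}
\Sigma(z)=\sum_k\frac{w_k}{z-\varepsilon_k+i\gamma_k},\qquad
\Gamma(z)=\sum_k\frac{2w_k\gamma_k}{(z-\varepsilon_k)^2+\gamma_k^2},\qquad
\Gamma^<(z)=\sum_k\frac{2w_k\gamma_kf_k}{(z-\varepsilon_k)^2+\gamma_k^2}.
\end{equation}
On the real axis $\Gamma=-2\im\Sigma$, and $f=\Gamma^</\Gamma\in[0,1]$ is the effective distribution. We also write $\Gamma^>=\Gamma-\Gamma^<$.

The ideal reservoir to be imitated is the wide-band one. It has $\Sigma=-i\pi$, $\Gamma=2\pi$ and distribution $F(\omega)=(e^{\beta(\omega-\mu)}+1)^{-1}$. The strength of the contact is contained in $u_\alpha$, so this normalization is no restriction.

\section{Particle current}
\label{current}

The steady current from left to right is~\cite{Gruss,Zwolak20}
\begin{equation}
J=\int\frac{d\omega}{2\pi}\,T(\omega)\,[f_L(\omega)-f_R(\omega)],\qquad
T=\Gamma_L\Gamma_R\,|u_L^\dag Gu_R|^2,\qquad
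G=\Big(\omega-h_S-\sum_\alpha\Sigma_\alpha u_\alpha u_\alpha^\dag\Big)^{-1}.
\label{J}
\end{equation}
We recall the derivation. Let $h$ be the full one-particle Hamiltonian, let $D$ be the diagonal matrix of the rates, and put $\mathsf R=(\omega-h+iD)^{-1}$. Modes that do not decay vanish on all reservoir levels and play no role. The stationary Lyapunov equation gives
\[
\ave{a_k^\dag a_k}=\sum_l 2\gamma_lf_l\int\frac{d\omega}{2\pi}|\mathsf R_{kl}|^2,
\]
and the right side equals one if all $f_l=1$. Hence
\[
J=\sum_{k\in L}2\gamma_k\big(f_k-\ave{a_k^\dag a_k}\big)=\sum_{k\in L}\sum_l4\gamma_k\gamma_l(f_k-f_l)\int\frac{d\omega}{2\pi}|\mathsf R_{kl}|^2 .
\]
For $k\in L$, $l\in\alpha$ and $l\neq k$ we have $\mathsf R_{kl}=\sqrt{w_kw_l}\,u_L^\dag Gu_\alpha/[(\omega-\varepsilon_k+i\gamma_k)(\omega-\varepsilon_l+i\gamma_l)]$. The terms with $l\in L$ cancel in pairs, and the others give Eq.~(\ref{J}).

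\subsection{The Landauer formula}
\label{landauer}

For Hamiltonian leads, Eq.~(\ref{J}) is the Landauer formula~\cite{book,AJPP}. A damped level acts as a level attached to a flat lead with constant occupation~\cite{Gruss,Schwarz}, and we use Eq.~(\ref{J}) for any combination of the two kinds of terminal.

To judge one meso-reservoir, we place it on the left and drop the index $L$. We call everything else the \emph{load}. It consists of a finite conductor, its coupling vectors, and a right terminal of either kind with some distribution $g(\omega)\in[0,1]$. Let $T$ be the transmission with the meso-reservoir, and let $T_0$ be the transmission with the ideal reservoir in its place.

Finitely many levels cannot imitate an infinite band. We therefore set $\mu=0$, fix an energy window $I=[-a,b]$ with $a,b>0$, and define the error of the meso-reservoir as
\begin{equation}
\Delta=\sup_{\rm loads}\left|\int_I\frac{d\omega}{2\pi}\,\big[T\,(f-g)-T_0\,(F-g)\big]\right| .
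\label{Delta}
\end{equation}
For a load that conducts only inside $I$, the integral is the error in the total current. Our lower bounds use only loads of this type, with a right lead that is either empty or full.

Let $\Delta_K$ be the infimum of $\Delta$ over all meso-reservoirs with at most $K$ levels. Let $\Delta_K^{\rm c}$ be the infimum over those in which all the rates $\gamma_k$ are equal.

\begin{theorem}\label{th1}
Let $K\to\infty$ with $\beta/\ln K\to\infty$; zero temperature is included. Then
\begin{equation}
\Delta_K=\frac{1+o(1)}{\pi^3}\left[b\,\arsinh^2\sqrt{\frac ab}+a\,\arsinh^2\sqrt{\frac ba}\,\right]\frac{\ln K}{K}.
\label{main}
\end{equation}
Moreover, $\Delta_K\le C\ln K/K$ for all $K\geq2$ and all temperatures, with $C$ depending only on $a$ and $b$.
\end{theorem}

\begin{theorem}\label{th2}
At zero temperature,
\begin{equation}
\Delta_K^{\rm c}=(1+o(1))\,\frac{a+b}{4\pi^3}\,\frac{(\ln K)^2}{K}.
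\end{equation}
\end{theorem}

The third result concerns the total current of Eq.~(\ref{lindblad}), with no restriction on the energies.

\begin{theorem}\label{th3}
Fix $\mu_L$ and $\mu_R$, and let the temperature be zero. For every large $K$ there are two meso-reservoirs, with at most $K$ levels each, such that for all $N$, $h_S$, $u_L$ and $u_R$ the current differs from the wide-band Landauer current by at most
\[
C\big(1+\|u_L\|^2+\|u_R\|^2\big)\frac{\ln K}{K}.
\]
The constant $C$ depends only on $\mu_L$ and $\mu_R$.
\end{theorem}

The constant in Eq.~(\ref{main}) comes from the Lorentzian tails. A narrow level at $x$ with rate $\gamma$ has a fraction close to $\gamma\,m(x)$ of its weight in the part of $I$ beyond the Fermi energy, where
\begin{equation}
m(x)=\int_0^b\frac{d\omega}{\pi(\omega-x)^2}=\frac{b}{\pi|x|(b+|x|)}\quad(x<0),\qquad
m(x)=\frac{a}{\pi x(a+x)}\quad(x>0).
\end{equation}
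We put
\begin{equation}
S_-=\int_{-a}^0\sqrt m\,dx=2\sqrt{\frac b\pi}\arsinh\sqrt{\frac ab},\qquad
S_+=\int_0^b\sqrt m\,dx=2\sqrt{\frac a\pi}\arsinh\sqrt{\frac ba},
\end{equation}
and
\begin{equation}
Q=S_-^2+S_+^2,\qquad \kappa=\frac{\ln K}{2\pi K}.
\end{equation}
In this notation Eq.~(\ref{main}) reads $2\pi\Delta_K=(Q+o(1))\kappa$.

\subsection{Reflection at the contact}
\label{reflection}

Let $G_0$ be the matrix $G$ without the left self-energy, and put $Y=1/(u_L^\dag G_0u_L)$. Then $\im Y\ge0$, because $-2\im u_L^\dag G_0u_L=\Gamma_R|u_L^\dag G_0u_R|^2$. Together with $u_L^\dag Gu_R=u_L^\dag G_0u_R/(1-\Sigma/Y)$, this identity gives $T=2\Gamma\im Y/|Y-\Sigma|^2$.

We introduce the reflection amplitudes of the meso-reservoir and of the load,
\begin{equation}
r=\frac{\Sigma+i\pi}{\Sigma-i\pi},\qquad s=\frac{Y-i\pi}{Y+i\pi}.
\end{equation}
On the real axis $|r|<1$ and $|s|\le1$. Substitution yields the familiar Fabry--P\'erot form,
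\begin{equation}
T_0=1-|s|^2,\qquad T=T_0\,\frac{1-|r|^2}{|1-rs|^2},\qquad \frac{\Gamma}{2\pi}=\frac{1-|r|^2}{|1-r|^2}.
\label{FP}
\end{equation}
The smaller of $T$ and $T_0$ is at least $(1-|r|)/(1+|r|)$ times the larger, and both lie in $[0,1]$. Thus $|T-T_0|\le2|r|$ for every load. The integrand of Eq.~(\ref{Delta}) equals $T(f-F)+(T-T_0)(F-g)$, and so
\begin{equation}
2\pi\Delta\le\max(\Lambda_+,\Lambda_-)+2\int_I|r|\,d\omega,\qquad
\Lambda_\pm=\int_I\max\{\pm(f-F),0\}\,d\omega .
\label{up}
\end{equation}
Conversely, suitable loads detect both the reflection and the misplaced occupation.

\begin{lemma}\label{tests}
Every meso-reservoir satisfies $\int_I|r|\,d\omega\le C\Delta$, with an absolute constant $C$. For every interval $A\subset I$ it also satisfies
\begin{equation}
\int_A(1-|r|^2)f\le2\pi\Delta+\int_AF,\qquad
\int_A(1-|r|^2)(1-f)\le2\pi\Delta+\int_A(1-F).
\label{leaktest}
\end{equation}
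\end{lemma}

\begin{proof}
Let $A\subset I$ be a finite union of intervals, and let $Y_0$ be a constant with $\im Y_0>0$. Cut $[-n,n]\setminus A$ into cells with centers $x_j$ and lengths $\ell_j\le1/n$, and consider
\[
Y_n(z)=\frac zn+\re Y_0+\frac{\im Y_0}{\pi}\Big[\int_A\frac{dx}{x-z}+\sum_j\frac{\ell_j}{x_j-z}\Big],\qquad z=\omega+i0 .
\]
This is the function $Y$ of the following load. The left reservoir is attached, with $\|u_L\|^2=n$, to one site of energy $-n\re Y_0$. That site is coupled to side levels $x_j$ with squared hoppings $n\ell_j\im Y_0/\pi$. It is also coupled to a right lead whose level width is $2n\im Y_0$ on $A$ and zero elsewhere.

Outside $A$ both transmissions vanish almost everywhere, since $Y_n$ is real there. In the interior of $A$ the bracket tends to $i\pi$, so that $Y_n\to Y_0$. Dominated convergence gives
\begin{equation}
\Big|\int_A\big[T(f-g)-T_0(F-g)\big]d\omega\Big|\le2\pi\Delta\qquad(g\equiv0\ \text{or}\ g\equiv1),
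\label{test}
\end{equation}
with $T$ and $T_0$ evaluated at $Y=Y_0$. The choice $Y_0=i\pi$, that is $s=0$, proves Eq.~(\ref{leaktest}).

Subtracting the two cases of Eq.~(\ref{test}) gives $|\int_A(T-T_0)|\le4\pi\Delta$. Since $T-T_0$ is rational, we may take for $A$ the set where it is positive, or the set where it is negative. Hence $\int_I|T-T_0|\le8\pi\Delta$. By Eq.~(\ref{FP}),
\[
|1-rs|^2\,(T/T_0-1)=2\re(rs)-(1+|s|^2)|r|^2 .
\]
The right side is a linear form in $(\re r,\im r,|r|^2)$. Its coefficient vector, multiplied by $|Y+i\pi|^2$, is a fixed invertible linear image of $(1,\re Y,|Y|^2)$. The three forms given by $Y_0=i,\,2i,\,1+i$ are therefore independent. It follows that $|r|$ is at most a constant times the sum of the three values of $|T-T_0|$. Integration over $I$ completes the proof.
\end{proof}

The strong coupling of these loads matters only for the constant. If $\|u_L\|^2=\lambda$ is held fixed, the same construction has the limit $Y_0+\omega/\lambda$. The three forms remain independent uniformly on $I$, and $T_0$ is bounded below. The worst error at this coupling therefore controls $\int_I|r|$. At zero temperature it also controls $\Lambda_\pm$, by Eq.~(\ref{test}) with $A=[0,b]$ and $A=[-a,0]$. By Eq.~(\ref{up}), it is then at least a constant times $\Delta$.

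\subsection{Lower bound}
\label{lower}

The proof takes place in the complex plane $z=x+iy$. A rational function of low degree that is almost constant on an interval must stay close to that constant in a region of some area. For a sum of positive Lorentzians, this area cannot exceed, to leading order, $\sum w_k\gamma_k$. Finally, the products $w_k\gamma_k$ determine the leakage across the Fermi energy.

The first step is the classical length--area principle~\cite{Ahlfors}.

\begin{lemma}\label{lengtharea}
Let $\chi$ be a nonconstant rational function of degree at most $n$. Let $0<\eta<\eta'$ and $\ell=\ln(\eta'/\eta)$. Then
\[
\iint_{\eta<|\chi|<\eta'}|\chi'/\chi|^2\,dy\,dx\le2\pi n\ell .
\]
If $|\chi|$ takes a value $\le\eta$ and a value $\ge\eta'$ on a vertical segment of length $d$, then that segment contributes at least $\ell^2/d$ to the inner integral.
\end{lemma}

\begin{proof}
Each value of $\chi$ is taken at most $n$ times, and the integral of $|\zeta|^{-2}$ over the annulus $\eta<|\zeta|<\eta'$ is $2\pi\ell$. This gives the first claim. On the segment $\ln|\chi|$ crosses the whole interval $(\ln\eta,\ln\eta')$, so the integral of $|\chi'/\chi|$ over the relevant part is at least $\ell$. The Cauchy--Schwarz inequality gives the second claim.
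\end{proof}

The second step is a weak-type estimate for a Green potential. It uses the positivity of the weights. Write $\zeta_k=\varepsilon_k+i\gamma_k$, and for $y\ge0$ define
\begin{equation}
U_k(z)=w_k\ln\left|\frac{z-\bar\zeta_k}{z-\zeta_k}\right|
=\frac{w_k}{2}\ln\Big(1+\frac{4\gamma_ky}{|z-\zeta_k|^2}\Big)\le\frac{2w_k\gamma_k\,y}{|z-\zeta_k|^2}.
\label{pot}
\end{equation}
These functions vanish on the real axis, and differentiation shows that
\begin{equation}
\partial_y\sum_kU_k(z)=\re\Gamma(z).
\label{dU}
\end{equation}

\begin{lemma}\label{area}
Let $U=\sum_{k\in\mathcal K}U_k$, where $\mathcal K$ is any set of levels, and let $\lambda>0$. The set $\Omega=\{z:y>0,\ U(z)>\lambda y\}$ has area
\[
|\Omega|\le\frac{2\pi}{\lambda}\sum_{k\in\mathcal K}w_k\gamma_k .
\]
\end{lemma}

\begin{proof}
By Eq.~(\ref{pot}), $\Omega$ is bounded. The function $\tilde U=\min(U,\lambda y)$ is Lipschitz, vanishes on the real axis, and equals $\lambda y$ near each $\zeta_k$ with $k\in\mathcal K$. At infinity $\tilde U=O(|z|^{-1})$ and $\nabla U=O(|z|^{-2})$. Since $-\nabla^2U=2\pi\sum_{k\in\mathcal K} w_k\delta_{\zeta_k}$ in the upper half-plane, Green's formula gives
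\[
\iint_{y>0}\nabla\tilde U\cdot\nabla U=2\pi\lambda\sum_{k\in\mathcal K}w_k\gamma_k .
\]
Outside $\Omega$ the integrand is $|\nabla U|^2\ge0$ almost everywhere. Inside $\Omega$ it is $\lambda^2+\lambda\,\partial_y\max(U-\lambda y,0)$. The last term integrates to zero along every vertical line that avoids the points $\zeta_k$. The left side is therefore at least $\lambda^2|\Omega|$.
\end{proof}

We now prove the lower bound in Eq.~(\ref{main}). It suffices to consider sequences of meso-reservoirs with $\Delta=O((\ln K)^2/K)$. Put
\[
\eta_0=\frac{(\ln K)^3}{K},\qquad \eta_1=\frac1{\ln K},\qquad X_j=\{\omega\in I:|r(\omega)|\le\eta_j\}\quad(j=0,1).
\]
Lemma~\ref{tests} gives $|I\setminus X_0|=O(\eta_1)$ and $|I\setminus X_1|=O(\eta_0)$.

Fix finitely many disjoint closed intervals $I_i\subset(-a,0)\cup(0,b)$, and let $m_i$ be the minimum of $m$ on $I_i$. Then fix $\theta>0$, small compared with the distances of these intervals from each other and from $-a$, $0$ and $b$. The boxes
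\[
B_i=\{x+iy:\ {\rm dist}(x,I_i)\le\theta,\ 0<y\le\theta\}
\]
are then disjoint. The limit $K\to\infty$ is taken first.

\emph{Leakage.} Let $X_+=X_1\cap[\theta,b]$ and $X_-=X_1\cap[-a,-\theta]$. On $X_1$, Eq.~(\ref{FP}) gives $\Gamma/2\pi\le(1-|r|^2)/(1-\eta_1)^2$. Also $e^{-\beta\theta}=o(1/K)$. Hence Eq.~(\ref{leaktest}) implies
\begin{equation}
\max\Big\{\int_{X_+}\frac{\Gamma^<}{2\pi},\ \int_{X_-}\frac{\Gamma^>}{2\pi}\Big\}\le(1+o(1))\,2\pi\Delta+o(1/K).
\label{leak}
\end{equation}
Define
\[
M_\pm(\zeta)=\int_{X_\pm}\frac{d\omega}{\pi|\omega-\zeta|^2},\qquad \nu_\pm=\frac{S_\pm^2}{Q},\qquad M=\min(\nu_-M_+,\nu_+M_-).
\]
The two integrals in Eq.~(\ref{leak}) are $\sum w_k\gamma_kf_kM_+(\zeta_k)$ and $\sum w_k\gamma_k(1-f_k)M_-(\zeta_k)$. We average them with weights $\nu_-$ and $\nu_+$. Whatever the occupations are, this gives
\begin{equation}
\sum_kw_k\gamma_kM(\zeta_k)\le(1+o(1))\,2\pi\Delta+o(1/K).
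\label{cost}
\end{equation}
Since $(1+|\zeta|^2)M(\zeta)$ is bounded below by a positive constant, a first consequence is
\begin{equation}
\sum_k\frac{w_k\gamma_k}{1+|\zeta_k|^2}=o(1).
\label{small}
\end{equation}

Next let $\zeta\in B_i$, with $I_i\subset(-a,0)$. Then $M_+(\zeta)\ge m_i-O(\theta)-o(1)$. The energies within $\theta$ of $\re\zeta$ alone give $M_-(\zeta)\ge1/(4\theta)$ for large $K$. The intervals in $(0,b)$ are treated in the same way. Writing $\nu_i=\nu_-$ or $\nu_+$ according as $I_i$ lies below or above zero, we obtain for small $\theta$
\begin{equation}
M(\zeta)\ge\big(1-O(\theta)-o(1)\big)\,\nu_im_i\qquad(\zeta\in B_i).
\label{Mbox}
\end{equation}

\emph{Length and area.} The rational function $\chi=\Gamma/2\pi-1$ has degree at most $2K$, and $|\chi|\le3\eta_0$ on $X_0$. For $x\in X_0$, let $d(x)$ be the first $y\in(0,\theta/2]$ at which $|\chi(x+iy)|=\eta_1$. If there is no such $y$, put $d(x)=\theta/2$. Since $|\chi(\bar z)|=|\chi(z)|$, every $x$ with $d(x)<\theta/2$ supplies two segments to Lemma~\ref{lengtharea}, one in each half-plane. Therefore
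\begin{equation}
\int_{X_0}\frac{dx}{d(x)}\le\frac{2\pi K}{\ln(\eta_1/3\eta_0)}+\frac{2(a+b)}{\theta}=\frac{1+o(1)}{\kappa}.
\label{count}
\end{equation}

\emph{Localization.} Let $x\in I_i\cap X_0$ and $0<y<d(x)$. By Eq.~(\ref{dU}), $\sum_kU_k(z)\ge2\pi(1-\eta_1)y$. A level with $\zeta_k\notin B_i$ has $|z-\zeta_k|\ge\theta/2$. By Eqs.~(\ref{pot}) and~(\ref{small}), all such levels together contribute $o(1)\,y$ to this sum, uniformly in $z$. We may thus apply Lemma~\ref{area} to the levels in $B_i$, with $\lambda=2\pi-o(1)$:
\begin{equation}
\sum_{\zeta_k\in B_i}w_k\gamma_k\ge(1-o(1))\int_{I_i\cap X_0}d(x)\,dx .
\label{loc}
\end{equation}

The Cauchy--Schwarz inequality and Eq.~(\ref{count}) give
\[
\sum_i\nu_im_i\int_{I_i\cap X_0}d(x)\,dx\ge(1-o(1))\,\kappa\Big(\sum_i\sqrt{\nu_im_i}\,|I_i\cap X_0|\Big)^2 .
\]
Combining this with Eqs.~(\ref{cost}), (\ref{Mbox}) and~(\ref{loc}), we find
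\[
\liminf_{K\to\infty}\frac{2\pi\Delta}{\kappa}\ge(1-O(\theta))\Big(\sum_i\sqrt{\nu_im_i}\,|I_i|\Big)^2 .
\]
We let $\theta\to0$ and then refine the intervals. The sum tends to $\sqrt{\nu_-}\,S_-+\sqrt{\nu_+}\,S_+=\sqrt Q$, which proves the lower bound in Theorem~\ref{th1}.

\subsection{An optimal meso-reservoir}
\label{upper}

Equality in the last Cauchy--Schwarz step suggests that the rates and the level spacing should both be proportional to
\[
c_*(\xi)=\frac{Q}{S_\pm\sqrt{m(\xi)}}\qquad(\pm\xi>0).
\]
This profile satisfies $\int_Id\xi/c_*=1$ and $\int_{-a}^0c_*m=\int_0^bc_*m=Q$. Distributing levels according to their influence is an idea of Ref.~\cite{Zwolak08}, although the profile needed here is different. A rate that varies with energy would by itself produce a reflection of order $\kappa$. We remove it by giving the levels the Kramers--Kronig shift that belongs to their damping.

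\emph{The profile.} Fix $\theta>0$. We choose $a'>a$, $b'>b$ and real polynomials $p_-$ and $p_+$, positive on $[-a',0]$ and $[0,b']$ respectively, so that
\[
c(\xi)=\begin{cases}p_-(\xi)\sqrt{|\xi|(a'+\xi)},&-a'\le\xi\le0,\\ p_+(\xi)\sqrt{\xi(b'-\xi)},&0\le\xi\le b',\\ 0,&\text{otherwise}\end{cases}
\]
satisfies
\begin{equation}
\int_{-a'}^{b'}\frac{d\xi}{c}<1,\qquad\int_{-a'}^0c\,m\,d\xi\le Q+\theta,\qquad\int_0^{b'}c\,m\,d\xi\le Q+\theta .
\label{profile}
\end{equation}
To see that this is possible, first take continuous functions $p_\pm$ that give $c=c_*$ on $I$ and are constant on the two added intervals. These intervals contribute $O(a'-a)+O(b'-b)$ to the integrals. Then multiply $p_\pm$ by a factor slightly larger than one and approximate them uniformly by polynomials. In the rest of this subsection, constants may depend on the profile, but not on $K$, $\omega$ or $\beta$.

In the closed lower half-plane define
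\begin{equation}
\Phi(\xi)=p_-(\xi)\sqrt{\xi(\xi+a')}+p_+(\xi)\sqrt{\xi(\xi-b')}-q(\xi),\qquad \varphi(\xi)=\xi+\kappa\Phi(\xi).
\end{equation}
Both roots behave as $\xi$ at infinity, and $q$ is the real polynomial with $q(0)=0$ that makes $\Phi$ bounded. We have $\Phi(\xi)=O(\sqrt{|\xi|})$, and $\im\Phi=-c$ on the real axis. By the maximum principle $\im\Phi\le0$ in the whole lower half-plane.

For $\omega\in I\setminus\{0\}$ and large $K$, the function $\omega-\varphi(\xi)$ therefore has no zero with $\im\xi\le0$. Closing the contour below, we get the exact identity
\begin{equation}
\lim_{R\to\infty}\int_{-R}^R\frac{d\xi}{\omega-\varphi(\xi)}=-i\pi .
\label{exact}
\end{equation}
A continuum of levels at the complex energies $\varphi(\xi)$, with the positive weights $d\xi$, is thus reflectionless. It remains to discretize it.

\emph{The levels.} Let $\psi(t)$ be the inverse of $t(\xi)=\int_0^\xi d\xi'/c(\xi')$. It is defined on an interval $\mathcal T$ of length less than one. For each point $t_j=(j+\frac12)/K$ in the interior of $\mathcal T$, put $\xi_j=\psi(t_j)$ and define an inner level by
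\begin{equation}
\varepsilon_j=\xi_j+\kappa\re\Phi(\xi_j),\qquad w_j=\frac{c(\xi_j)}K,\qquad\gamma_j=\kappa\,c(\xi_j)=\frac{\ln K}{2\pi}\,w_j,\qquad f_j=F(\xi_j).
\label{design}
\end{equation}

For the outer levels, cut $[-K^2,-a']\cup[b',K^2]$ into $O(K^{2/3}\ln K)$ cells. The length of each cell is at most $K^{-2/3}$ times its distance from zero. A cell receives one level, whose weight is the length of the cell and whose energy is the mean of $\varphi$ over the cell. Its rate is $K^{-3}$, and its occupation is the value of $F$ at the center $\xi_j$ of the cell. The total number of levels is less than $K$ when $K$ is large.

On a cell near $\xi$, the real function $\varphi$ varies by $O(K^{-2/3}|\xi|)$. Taylor expansion about the mean shows that, for $\omega\in I$, the outer levels reproduce the integral~(\ref{exact}) over the cells up to $O(K^{-4/3}\ln K)$. The range $|\xi|>K^2$ contributes $O(K^{-2})$. The outer levels add only $O(K^{-3})$ to $\Gamma$ and $\Gamma^<$ on $I$.

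\begin{lemma}\label{quad}
For large $K$, all $\beta$, and all $\omega\in I$ with $|\omega|\ge1/K$,
\begin{equation}
\Sigma(\omega)=-i\pi+O\Big(\frac1{K\sqrt{|\omega|}}\Big),\qquad f(\omega)=F(\omega)+O\Big(\frac{\kappa}{\sqrt{|\omega|}}\Big).
\label{pointwise}
\end{equation}
\end{lemma}

\begin{proof}
We take $\omega>0$; the other sign is treated in the same way. Put $\tau=t(\omega)$. It is comparable to $\sqrt\omega$, so that $\kappa/\tau=O(K^{-1/2}\ln K)$. Let $E$ stand for either the constant $1$ or the function $F$, and set
\[
Z(t)=\varphi(\psi(t)),\qquad W(t)=\frac{E(\psi(t))\,\psi'(t)}{\omega-Z(t)},
\]
with $W=0$ outside $\mathcal T$. The sum of $w_jE(\xi_j)/(\omega-\varepsilon_j+i\gamma_j)$ over the inner levels is the midpoint sum $K^{-1}\sum_jW(t_j)$. We estimate its error by the standard device of isolating the nearby pole~\cite{TW}.

The substitution $\xi=v^2$ shows that $\sqrt{\psi(t)}$ extends analytically from $[0,t(b)]$ to a fixed complex neighborhood, with a simple zero at $t=0$. Hence $\psi$ and $\Phi\circ\psi$ extend too. For a small fixed $\sigma>0$, on the disc $|t-\tau|\le\sigma\tau$ we have
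\[
|\psi'(t)/\psi'(\tau)-1|\le\tfrac14,\qquad Z'(t)=\psi'(t)+O(\kappa),\qquad|\arg\psi(t)|\le\pi/4,
\]
and $\psi'(\tau)=c(\omega)$ is comparable to $\tau$. In the sectors $|\arg(\pm\xi)|\le\pi/4$, the Fermi function is analytic and bounded by $2$ for every $\beta$. At zero temperature it is constant in each sector.

Since $Z(\tau)-\omega=\kappa\Phi(\omega)=O(\kappa\tau)$, Rouch\'e's theorem shows that $\omega-Z$ has exactly one zero $t_*$ in the disc. The bound on $Z'$ gives $t_*-\tau=O(\kappa)$, and Taylor expansion then gives
\[
t_*=\tau-\kappa\,\Phi(\omega)/c(\omega)+O(\kappa^2/\tau),\qquad\im t_*=\kappa+O(\kappa^2/\tau).
\]
As $K\kappa^2/\tau\to0$, it follows that $e^{-2\pi K\im t_*}=O(1/K)$.

Write $W=A_*/(t_*-t)+W_0$, where $A_*=O(1)$ and $W_0$ is analytic in the disc. With symmetric summation,
\begin{equation}
\frac1K\sum_{j\in\mathbb Z}\frac1{t_*-t_j}=-\pi\tan(\pi Kt_*)=-i\pi+O(1/K),
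\label{tan}
\end{equation}
and $-i\pi$ is the corresponding integral. For $W_0$, the error of the midpoint sum is at most $1/K$ times its total variation on the real line. We claim that this variation is $O(1/\tau)$.

On the boundary of the disc $W_0=O(1/\tau)$. Cauchy's estimate gives $W_0'=O(1/\tau^2)$ for $|t-\tau|\le\sigma\tau/2$, which settles that interval. For the remaining $t\in\mathcal T$, the distance $|\omega-\psi(t)|$ is at least a constant times $\tau^2+t^2$. The same holds for $|\omega-Z(t)|$, because $Z-\psi=O(\kappa|t|)$. Furthermore,
\[
\psi'=O(|t|),\qquad \psi''=\tfrac12(c^2)'\circ\psi=O(1),\qquad Z'=O(|t|+\kappa),
\]
where the last bound holds because $c\,\Phi'$ is bounded. So $\psi'/(\omega-Z)$ is $O(1/\tau)$, and its derivative is $O(1/(\tau^2+t^2))$. The factor $E\circ\psi$ is monotone and bounded. The pole term also has variation $O(1/\tau)$ outside the central interval. This proves the claim, and we conclude that
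\begin{equation}
\frac1K\sum_jW(t_j)=\int_{-a'}^{b'}\frac{E(\xi)\,d\xi}{\omega-\varphi(\xi)}+O\Big(\frac1{K\tau}\Big).
\label{midpoint}
\end{equation}
For $E=1$ we add the outer levels and use Eq.~(\ref{exact}). This gives the first half of Eq.~(\ref{pointwise}).

For $E=F$, we replace the diameter of the disc in $\int W\,dt$ by the lower semicircle. No pole is crossed. On the new path,
\[
W(t)=\frac{F(\psi)\,\psi'}{\omega-\psi}+O\Big(\frac{\kappa|t|^2}{(\tau^2+|t|^2)^2}\Big).
\]
The error term integrates to $O(\kappa/\tau)$. The first term is real on the real axis, and the path passes below its pole at $\tau$. Its integral therefore has imaginary part $-\pi F(\omega)$. By Eq.~(\ref{midpoint}), $\Gamma^<(\omega)=2\pi F(\omega)+O(\kappa/\tau)$. Division by $\Gamma(\omega)$ finishes the proof.
\end{proof}

The interval $|\omega|<1/K$ contributes $O(1/K)$ to each term of Eq.~(\ref{up}). Lemma~\ref{quad} thus gives $\int_I|r|=O(1/K)$ and $\Lambda_\pm=O(\kappa)$, uniformly in $\beta$. This proves the last statement of Theorem~\ref{th1}; for bounded $K$ it is trivial.

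To find the constant, suppose that $\beta/\ln K\to\infty$ and fix a small $\vartheta>0$. By Lemma~\ref{quad}, the range $|\omega|\le\vartheta$ contributes $O(1/K+\kappa\sqrt\vartheta)$ to $\Lambda_+$. For $\omega<-\vartheta$ we have $f-F\le1-F=o(1/K)$. For $\vartheta<\omega\le b$, the value $f(\omega)$ is a weighted average of the $f_j$, so that
\[
f(\omega)\le F(\vartheta/2)+(1+o(1))\sum_{\xi_j<\vartheta/2}\frac{w_j\gamma_j}{\pi(\omega-\varepsilon_j)^2}
=(1+o(1))\,\kappa\int_{-a'}^{\vartheta/2}\frac{c(\xi)\,d\xi}{\pi(\omega-\xi)^2}.
\]
Here we used Eq.~(\ref{design}) and the convergence of a Riemann sum in $t$. After integration over $\omega$, the part $\xi<0$ of the last integral is at most $Q+\theta$, by Eq.~(\ref{profile}). The part $\xi>0$ is $O(\sqrt\vartheta)$.

Letting $\vartheta\to0$, we obtain $\limsup\Lambda_+/\kappa\le Q+\theta$. The same argument applies to $\Lambda_-$. Since $1/K=o(\kappa)$ and $\theta$ is arbitrary, Eq.~(\ref{up}) completes the proof of Theorem~\ref{th1}.

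\subsection{Constant damping}
\label{constant}

We turn to Theorem~\ref{th2}. Let $\gamma_k=\gamma$ and $\beta=\infty$. For the lower bound we may again assume $\Delta=O((\ln K)^2/K)$. We use the sets of Sec.~\ref{lower} with $\theta=0$; at zero temperature Eq.~(\ref{leak}) remains valid.

The function $\Sigma$ is now real or infinite on the line $y=-\gamma$. Hence $r$, which has degree at most $K$, has modulus one on that line. We apply Lemma~\ref{lengtharea} to $r$ and to the segments from $x\in X_0$ to $x-i\gamma$. This gives
\begin{equation}
\gamma\ge\frac{|X_0|\ln(1/\eta_0)}{2\pi K}=(1-o(1))(a+b)\kappa .
\label{gmin}
\end{equation}
This inequality is an analogue of the Bode--Fano limit on impedance matching~\cite{Fano}.

Let $P_y(x)=y/[\pi(x^2+y^2)]$. We have $P_{\eta_0}*P_\gamma=P_{\eta_0+\gamma}\le(1+\eta_0/\gamma)P_\gamma$. Since $\Gamma^<$ is a positive combination of translates of $P_\gamma$, it follows that
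\begin{equation}
\Gamma^<(\omega)\ge\frac{\gamma\eta_0}{\gamma+\eta_0}\int\frac{\Gamma^<(x)\,dx}{\pi[(\omega-x)^2+\eta_0^2]} .
\label{harnack}
\end{equation}
By Eq.~(\ref{leak}), $\Gamma^>\le\eta_1$ on $X_-$ outside a set of measure $O(\eta_0)$. Thus $\Gamma^<\ge2\pi-O(\eta_1)$ on $[-a,0]$, outside a set of measure $O(\eta_0)$.

We integrate Eq.~(\ref{harnack}) over $X_+$. The kernel decreases with $\omega$ and with $|x|$, so the integral is smallest when the exceptional sets lie next to the origin. With Eq.~(\ref{leak}) this gives
\[
2\pi\Delta+o(1/K)\ge(1-o(1))\frac{\gamma\eta_0}{\gamma+\eta_0}\int_{C\eta_0}^b\int_{C\eta_0}^a\frac{dx\,d\omega}{\pi[(\omega+x)^2+\eta_0^2]}
=(1-o(1))\frac{\gamma\eta_0}{\gamma+\eta_0}\,\frac{\ln K}{\pi}.
\]
The right side increases with $\gamma$, and $\kappa=o(\eta_0)$. Equation~(\ref{gmin}) therefore yields $2\pi\Delta\ge(1-o(1))(a+b)\kappa\ln K/\pi$, which is the required bound.

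For the upper bound fix $a'>a$, $b'>b$ and $\theta>0$, and put
\[
\delta=(1+\theta)\frac{a'+b'}{K},\qquad \gamma=\frac{\ln K}{2\pi}\,\delta .
\]
Place levels of weight $\delta$ at the points $(j+\frac12)\delta$ of $[-a',b']$. Add outer levels as in Sec.~\ref{upper}, with $\varphi(\xi)=\xi$. Give every level the rate $\gamma$ and its Fermi occupation.

As in Eq.~(\ref{tan}), the infinite lattice would have $\Sigma=-i\pi+O(1/K)$. For $\omega\in I$, its part outside $[-a',b']$ and the outer levels both approximate the same integral up to $O(1/K)$. Hence $r=O(1/K)$ on $I$. The outer levels contribute $O(\gamma)$ to $\Lambda_+$, and so
\[
\Lambda_+\le(1+o(1))\sum_{-a'\le\varepsilon_j<0}\frac\delta\pi\arctan\frac{\gamma}{|\varepsilon_j|}+O(\gamma)=(1+o(1))\frac{\gamma\ln K}{\pi}.
\]
The same bound holds for $\Lambda_-$. We insert these bounds in Eq.~(\ref{up}), and then let $a'\to a$, $b'\to b$ and $\theta\to0$. This proves Theorem~\ref{th2}.

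\subsection{Two meso-reservoirs}
\label{two}

To prove Theorem~\ref{th3}, choose a window $I$ that contains $\mu_L$ and $\mu_R$ in its interior. Build each meso-reservoir as in Sec.~\ref{upper}, around its own chemical potential and with a fixed profile. The definition~(\ref{Delta}) allows any second terminal, so we may replace the two ideal reservoirs one at a time. The part of the current carried inside $I$ changes by $O(\kappa)$, uniformly in the conductor.

Outside $I$ the Landauer integrand vanishes, and it remains to bound the integrand of Eq.~(\ref{J}). The spectral function $\mathcal A_\alpha=-2\im u_\alpha^\dag Gu_\alpha$ obeys the sum rule $\int\mathcal A_\alpha\,d\omega/2\pi\le\|u_\alpha\|^2$. The resolvent identity gives $T\le\Gamma_\alpha\mathcal A_\alpha$ for both values of $\alpha$. Therefore
\[
T\,|f_L-f_R|\le\Gamma_L^<\mathcal A_L+\Gamma_R^<\mathcal A_R .
\]
Energies above $I$ stay at a fixed distance from all occupied levels. By Eq.~(\ref{design}) and the choice of the outer rates, $\Gamma_\alpha^<=O(\kappa)$ there, uniformly in $\omega$. Below $I$ we use $\Gamma_\alpha^>$ in the same way. The current carried outside $I$ is thus $O(\kappa)(\|u_L\|^2+\|u_R\|^2)$, which completes the proof.

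\section{Conclusions}
\label{conclusions}

We have shown that the agreement with the Landauer formula observed in Ref.~\cite{ABMP2} can be made uniform over all non-interacting conductors, and we have found its best possible rate. For a symmetric window $[-a,a]$ at zero temperature,
\[
\Delta_K\sim\frac{2\ln^2(1+\sqrt2)}{\pi^3}\,\frac{a\ln K}{K},\qquad
\Delta_K^{\rm c}\sim\frac1{2\pi^3}\,\frac{a(\ln K)^2}{K}.
\]
An accuracy $\Delta$ therefore requires of the order of $(a/\Delta)\ln(a/\Delta)$ independent levels, however their parameters are fitted. In particular, this model cannot reach polylogarithmic counts such as those of Refs.~\cite{Thoenniss,Huang}.

In both optimal constructions the rate of an inner level is, to leading order, $\ln K/2\pi$ times the local spacing. When the rates may vary, the spacing is proportional to $\sqrt{|\varepsilon-\mu|}$ near the Fermi energy. This grid lies between the linear and logarithmic grids in common use. The gain over constant damping grows only as $\ln K$.

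These results are asymptotic in $K$ and concern the worst case over loads, so a particular conductor may converge faster. At a fixed positive temperature we have proved only the upper bound, and we do not claim that it is optimal. Interacting conductors are not covered, because Eq.~(\ref{FP}) relies on elastic scattering. Both questions deserve further study.

\end{document}
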